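\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\dm}{\mathbin{\dot-}}

\title[Definability and Scott Sentences]{A Short Proof of Orbit Definability and Scott's Theorem for Separable Metric Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bejarano's theorem that the closures of automorphism orbits in a separable metric structure are definable in continuous infinitary logic, and that their definitions assemble into a Scott sentence. Both facts come from one inequality between formulas, which telescopes to produce an isomorphism. Neither a universal weak modulus nor a transfinite back-and-forth hierarchy is needed.
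\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{Scott}, Scott proves two facts about a countable structure in a countable language. Its automorphism-invariant relations are exactly those definable in $\mathcal{L}_{\omega_1,\omega}$, and one sentence of that logic determines it up to isomorphism among countable structures. The sentence can be assembled from definitions of the automorphism orbits, a connection on which Montalb\'an \cite{Mon} based his notion of Scott rank.

For separable metric structures, Scott sentences in continuous infinitary logic are due to Ben Yaacov, Doucha, Nies and Tsankov \cite{BDNT}; see also \cite{CL}. Eagle \cite{Eagle} proved a definability theorem in a larger logic, whose formulas may be discontinuous. More recently, Aubone, Due\~nez and Iovino \cite{ADI} treated real-valued structures without a metric, where isomorphism gives way to an approximate equivalence. Our aim is a simpler proof of the main theorem of Bejarano \cite{Bej}, in the form below. On a first reading, one may take $d_\Omega$ to be the maximum metric on tuples and read ``$\Omega$-formula'' as ``$1$-Lipschitz formula''.

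\begin{mainthm}
Let $\A$ be a separable metric $\tau$-structure, $n\geq1$, and $\Omega$ a weak modulus with $\Omega(\bar r)\geq\sup_i r_i$.
\begin{enumerate}
\item For every $\bar a\in A^n$, the $d_\Omega$-distance to the closure of the automorphism orbit of $\bar a$ is given by an $\Omega$-formula without parameters (Theorem~\ref{orbits}).
\item A nonempty subset of $A^n$ is definable without parameters exactly when it is closed and automorphism-invariant, and it is then defined by an $\Omega$-formula (Corollary~\ref{sets}).
\item If $\tau$ is countable, an explicit expression turns any definitions of the orbit closures into a Scott sentence for $\A$ (Theorem~\ref{scott}).
\end{enumerate}
\end{mainthm}

The proof in \cite{Bej} is for countable $\tau$ and universal $\Omega$, and every weak modulus that is universal in the sense of that paper satisfies our hypothesis.

The back-and-forth constructions in \cite[Theorem 5.5]{BDNT} and \cite[Section 4]{Bej} never move a point once it is matched, and they keep the error below a fixed bound. To remove this error they use a universal weak modulus, which lets atomic formulas in late variables carry large coefficients. The isomorphism is then extracted along convergent subsequences of two tail-dense sequences.

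We let matched points move, at a price. The cost of extending a tuple is the sum of three terms: how far its entries move, how far the new tuple is from covering a prescribed point, and its error on finitely many atomic formulas. We look for nonnegative formulas $\psi_n$ such that an extension can always be chosen with
\[
\text{cost}+\psi_m(\text{new tuple})\leq\psi_n(\text{old tuple})+\text{an arbitrarily small error}.
\]
The costs are then summable, so the tuples converge to an isomorphism. The old tuple enters the cost only through a distance. Hence the optimal value of the left side is a $1$-Lipschitz formula, whatever the moduli of the vocabulary are, and the inequality is automatic if $\psi_n$ is the \emph{largest} $1$-Lipschitz formula vanishing at the appropriate tuple. The Scott sentence just asserts the inequality.

Section 2 fixes the logic, Section 3 builds the isomorphism, and Section 4 deduces the theorem. Section 5, which is not needed for the theorem, shows that the same argument gives the robustness theorem for Scott rank in \cite{Bej}. No result of the papers above is used in the proofs.

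\textbf{Attribution:} Defining an orbit by a countable supremum of separating formulas is the classical argument, adapted to metric structures in \cite[Section 5]{Bej}. Making a formula Lipschitz by taking an infimum against the distance is a standard device, found in \cite[Section 2]{Bej} and \cite[Section 2]{HMT}. Summable corrections are familiar from the uniqueness of separable atomic models \cite[Section 12]{BBHU}, and paying for them with a nonnegative potential is the idea behind Caristi's fixed point theorem \cite{Caristi}. What we add is the formula in Definition~\ref{step}, which performs the whole extension step at once, and its use for both orbits and Scott sentences.

\section{Continuous Infinitary Logic}

We use the logic of \cite{BI} with the conventions of \cite{Bej}. A \emph{modulus} is a continuous, nondecreasing, subadditive map $\Delta:[0,\infty)^n\to[0,\infty)$ with $\Delta(\bar0)=0$. A function \emph{respects} $\Delta$ if its values at $\bar x$ and $\bar y$ are at distance at most $\Delta(d(x_i,y_i):i<n)$. A \emph{metric $\tau$-structure} $\A$ is a nonempty complete metric space $A$ with functions and real-valued predicates, including $d$, that respect the moduli and bounds prescribed by $\tau$. We take $\tau$ to be countable; Remark~\ref{general} removes this assumption from parts (1) and (2) of the theorem.

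\emph{Formulas} are built from atomic formulas and the constants $0,1$ using $+$, $\max$, $\min$, rational multiples, $\sup_x$, $\inf_x$, and countable suprema and infima. In the last case the formulas must share a finite set of free variables, and must respect a common modulus and a common bound in all structures. Formulas have no parameters. By induction, their interpretations are bounded, uniformly continuous, and preserved by isomorphisms. Real constants are formulas, being infima of rational ones, and so are $|\phi|$ and $\phi\dm\psi=\max(\phi-\psi,0)$.

A formula is \emph{nonnegative} if it is so in every structure. To form a countable infimum of nonnegative formulas, only the common modulus needs checking: truncating them all at an integer bound for the first one does not change the infimum. We do this tacitly.

\subsection{Weak Moduli}
A weak modulus $\Omega$ enters only through its truncations, which are moduli $\Omega|_n$ of arity $n$ with $\Omega|_n(\bar r)=\Omega|_{n+1}(\bar r,0)$. Fix one such that
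\begin{equation}\label{dominates}
\Omega|_n(\bar r)\geq\max_{i<n}r_i\qquad\text{for all }n\geq1.
\end{equation}
The simplest choice is $\Omega(\bar r)=\sup_ir_i$. The universal weak moduli of \cite{Bej} also qualify: clause (v) of their definition gives $\Omega|_{2n}(\bar r,\bar s)\geq\max_i(r_i+s_i)$, and we may set $\bar s=\bar0$.

For $n$-tuples put $d_\Omega(\bar x,\bar y)=\Omega|_n(d(x_i,y_i):i<n)$. This is a bounded metric inducing the product topology. It dominates each $d(x_i,y_i)$, and it does not increase on passing to initial segments. An \emph{$\Omega$-formula} is a formula that is $1$-Lipschitz for $d_\Omega$ in every structure. As in \cite{Bej}, and unlike in \cite{BDNT}, nothing is required of its subformulas.

\begin{remark}
The metric $d_\Omega$ is a formula. This is clear for the maximum metric and is a convention in \cite{Bej}, but it can also be checked directly. The lattice Stone--Weierstrass theorem gives finitary quantifier-free formulas $\delta_k$ with $|\delta_k-d_\Omega|\leq2^{-k}$ in all structures. If $\delta_k$ respects $\Delta_k$, then they all respect $\Omega|_n(\bar r)+\Omega|_n(\bar s)+\sum_k\min(\Delta_k(\bar r,\bar s),2^{1-k})$, and $d_\Omega=\inf_k(\delta_k+2^{-k})$.
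\end{remark}

\subsection{Definable Sets}
A nonempty set $X\subset A^n$ is \emph{definable} if it is closed and $d_\Omega(\cdot,X)$ is a uniform limit of interpretations of formulas. A formula $\psi$ \emph{defines} a closed set $X$ if $\psi^\A=d_\Omega(\cdot,X)$.

Let $\Orb(\bar a)$ be the closure of the automorphism orbit of $\bar a$. A formula that vanishes at $\bar a$ vanishes on $\Orb(\bar a)$. So for every $\Omega$-formula $\phi$,
\begin{equation}\label{easy}
\phi^\A(\bar a)=0\quad\Longrightarrow\quad\phi^\A\leq d_\Omega(\cdot,\Orb(\bar a)).
\end{equation}

\section{Back and Forth with Summable Costs}

Fix a separable structure $\A$ and a dense sequence $a=(a_i)_{i<\omega}$ in $A$, with repetitions allowed. We write $|_n$ for restriction to the first $n$ entries. List the atomic formulas in the variables $x_0,x_1,\dotsc$ as $\phi_0,\phi_1,\dotsc$, and let $\phi_j^\A(a)$ be the value of $\phi_j$ under the assignment $x_i\mapsto a_i$. Put
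\[
\eta_m(x_0,\dotsc,x_{m-1})=\max_j\bigl|\phi_j-\phi_j^\A(a)\bigr|,
\]
where $j$ ranges over those $j<m$ for which $\phi_j$ uses only $x_0,\dotsc,x_{m-1}$. The empty maximum is $0$.

\begin{definition}\label{step}
For tuples $\bar x$ and $\bar y$ of lengths $n<m$, the \emph{cost} of passing from $\bar x$ to $\bar y$ with target $z$ is
\[
C_{n,m}(\bar x,z,\bar y)=d_\Omega(\bar x,\bar y|_n)+\min_{i<m}d(z,y_i)+\eta_m(\bar y).
\]
Given nonnegative formulas $\psi_n(x_0,\dotsc,x_{n-1})$ for $n\geq1$, set
\[
\theta_n(\bar x,z)=\inf_{m>n}\ \inf_{\bar y}\ \bigl[C_{n,m}(\bar x,z,\bar y)+\psi_m(\bar y)\bigr],
\qquad
\chi_n(\bar x)=\sup_z\theta_n(\bar x,z).
\]
\end{definition}

\begin{lemma}\label{formula}
Each $\chi_n$ is an $\Omega$-formula. If $\psi_m^\A(a|_m)=0$ for all $m$, then $\chi_n^\A(a|_n)=0$ for all $n$.
\end{lemma}

\begin{proof}
In the bracket, $\bar x$ and $z$ occur only in the two distance terms. Hence the nonnegative formulas $\inf_{\bar y}[\,\cdots]$ respect the modulus $\Omega|_n(\bar r)+s$ in $(\bar x,z)$, independently of $m$. So $\theta_n$ is a formula respecting this modulus, and $\chi_n$ respects $\Omega|_n$. For the second claim, at $\bar x=a|_n$ and $\bar y=a|_m$ the bracket equals $\min_{i<m}d(z,a_i)$, which tends to $0$ as $m\to\infty$.
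\end{proof}

\begin{theorem}\label{iso}
Let $\B$ be a separable $\tau$-structure such that $\chi_n^\B\leq\psi_n^\B$ for all $n\geq1$. Then for every $n\geq1$, $\bar b\in B^n$ and $\epsilon>0$, there is an isomorphism $f:\A\to\B$ with
\[
d_\Omega(\bar b,f(a|_n))\leq\psi_n^\B(\bar b)+\epsilon.
\]
\end{theorem}

\begin{proof}
Let $(z_k)_{k<\omega}$ list a countable dense subset of $B$, each point infinitely often. Start with $n_0=n$ and $\bar b^0=\bar b$. Given $\bar b^k\in B^{n_k}$, the hypothesis gives $\theta_{n_k}^\B(\bar b^k,z_k)\leq\psi_{n_k}^\B(\bar b^k)$. So there are $n_{k+1}>n_k$ and $\bar b^{k+1}\in B^{n_{k+1}}$ whose cost $c_k=C_{n_k,n_{k+1}}^\B(\bar b^k,z_k,\bar b^{k+1})$ satisfies
\[
c_k+\psi_{n_{k+1}}^\B(\bar b^{k+1})\leq\psi_{n_k}^\B(\bar b^k)+2^{-k-1}\epsilon.
\]
Put $t_k=\sum_{j\geq k}c_j$. The inequalities telescope and the $\psi_m$ are nonnegative, so $t_0\leq\psi_n^\B(\bar b)+\epsilon$. In particular, $c_k\to0$ and $t_k\to0$. We now use the three terms of the cost.

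\emph{The tuples converge.} For $l>k$, the first term and the triangle inequality give $d_\Omega(\bar b^k,\bar b^l|_{n_k})\leq t_k$. Thus, for each $i$, the $i$th entries of the tuples $\bar b^k$ (defined for large $k$) form a Cauchy sequence. Call its limit $e_i$, and write $e=(e_i)_{i<\omega}$. Letting $l\to\infty$ gives
\begin{equation}\label{tail}
d_\Omega(\bar b^k,e|_{n_k})\leq t_k.
\end{equation}

\emph{The limit is an embedding.} For each atomic $\phi$, the term $\eta_{n_{k+1}}$ gives $|\phi^\B(\bar b^{k+1})-\phi^\A(a)|\leq c_k$ for all large $k$. Hence $\phi^\B(e)=\phi^\A(a)$. Applied to the formulas $d(x_i,x_j)$, this shows that $a_i\mapsto e_i$ is well defined and extends to an isometric map $f:A\to B$. By density and continuity, $f$ preserves every atomic formula at every tuple. These include $d(F(\bar x),y)$ for each function symbol $F$, so $f$ is an embedding of structures.

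\emph{The embedding is onto.} By the middle term, some entry of $\bar b^{k+1}$ is within $c_k$ of $z_k$. By \eqref{tail}, that entry is within $t_{k+1}$ of $f(A)$. So $d(z_k,f(A))\leq t_k\to0$. Each point of our dense set is listed infinitely often, so $f(A)$ is dense. It is also complete, hence equal to $B$.

The required estimate is \eqref{tail} for $k=0$.
\end{proof}

\section{Definability and Scott Sentences}

We apply Theorem~\ref{iso} twice, first with $\B=\A$ and then with arbitrary $\B$. Throughout, $\A$ is separable.

\begin{lemma}\label{largest}
For every $\bar a\in A^n$ there is a nonnegative $\Omega$-formula $\psi$ with $\psi^\A(\bar a)=0$ such that $\phi^\A\leq\psi^\A$ for every $\Omega$-formula $\phi$ with $\phi^\A(\bar a)=0$.
\end{lemma}

\begin{proof}
Let $K$ be an integer bounding $d_\Omega$ on $A^n$. Each such $\phi$ has $\phi^\A\leq K$, so after replacing it by $\max(0,\min(K,\phi))$ we need only consider formulas with values in $[0,K]$. Their subgraphs $\{(\bar b,r):r<\phi^\A(\bar b)\}$ are open in the second countable space $A^n\times\mathbb{R}$. Hence countably many of them have the same union as all of them. Let $\psi$ be the supremum of the corresponding formulas.
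\end{proof}

\begin{theorem}\label{orbits}
For every nonempty finite tuple $\bar a$ from $A$, the set $\Orb(\bar a)$ is defined by a nonnegative $\Omega$-formula.
\end{theorem}

\begin{proof}
Extend $\bar a$ to a dense sequence $a$, and let $\psi_n$ be given by Lemma~\ref{largest} for $a|_n$. By Lemma~\ref{formula}, $\chi_n$ is an $\Omega$-formula vanishing at $a|_n$, so $\chi_n^\A\leq\psi_n^\A$. Theorem~\ref{iso} with $\B=\A$ now gives $d_\Omega(\cdot,\Orb(a|_n))\leq\psi_n^\A$. The reverse inequality is \eqref{easy}. Take $n=|\bar a|$.
\end{proof}

\begin{corollary}\label{sets}
A nonempty set $X\subset A^n$ is definable exactly when it is closed and automorphism-invariant. In that case an $\Omega$-formula defines it.
\end{corollary}

\begin{proof}
A definable set is the zero set of a continuous invariant function. Conversely, let $X$ be closed and invariant, with a countable dense subset $E$. For $\bar e\in E$, let $\psi_{\bar e}$ define $\Orb(\bar e)$ as in Theorem~\ref{orbits}. Since $E\subset\bigcup_{\bar e\in E}\Orb(\bar e)\subset X$, the $\Omega$-formula $\inf_{\bar e\in E}\psi_{\bar e}$ defines $X$.
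\end{proof}

\begin{theorem}\label{scott}
Let $a$ be a dense sequence in $\A$. For $n\geq1$, let $\psi_n$ be any formula defining $\Orb(a|_n)$, made nonnegative by taking its maximum with $0$. Then
\[
S=\sup_{n\geq1}\ \sup_{\bar x}\ \min\Bigl(1,\ \tfrac12\bigl(\chi_n(\bar x)\dm\psi_n(\bar x)\bigr)\Bigr)
\]
is a Scott sentence for $\A$: a separable $\tau$-structure $\B$ has $S^\B=0$ exactly when $\B\cong\A$. If the $\psi_n$ are $\Omega$-formulas, so are the formulas under the two suprema.
\end{theorem}

\begin{proof}
As a countable supremum of sentences with values in $[0,1]$, $S$ is a sentence. It vanishes in $\B$ exactly when $\chi_n^\B\leq\psi_n^\B$ for all $n$. By Lemma~\ref{formula} and \eqref{easy}, this holds in $\A$, and hence in every copy of $\A$. Conversely, if it holds in a separable $\B$, then Theorem~\ref{iso}, applied to any $b\in B$, gives $\A\cong\B$. The last claim holds because half the difference of two $\Omega$-formulas is an $\Omega$-formula.
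\end{proof}

\begin{remark}\label{general}
Theorem~\ref{orbits} and Corollary~\ref{sets} extend to uncountable $\tau$. For each $k$, the sets $\{(\bar u,\bar v):\phi^\A(\bar u)\neq\phi^\A(\bar v)\}$, with $\phi$ atomic, are open in $A^k\times A^k$, so countably many of them cover their union. The symbols in the chosen formulas, over all $k$, give a countable reduct of $\A$. An automorphism of this reduct preserves the chosen formulas, hence all atomic $\tau$-formulas. So the reduct has the same automorphisms as $\A$, and we may apply both results to it.
\end{remark}

This completes the proof of the main theorem.

\section{Scott Rank}

In \cite[Section 6]{Bej}, Scott rank is defined by the quantifier complexity of the orbit definitions and is shown to be robust. We check that the shorter argument also gives this result, with the same complexity bound. We do not treat the partial converse at limit ordinals, which is proved there by omitting types.

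As in \cite{Bej}, the $\inf^0$ and $\sup^0$ formulas are the finitary quantifier-free ones, with $d_\Omega$ counted as atomic. For $\alpha>0$, a formula is $\inf^\alpha$ if it is equivalent to a formula $\inf_j\inf_{\bar w_j}\rho_j$ in which each $\rho_j$ is $\sup^{\beta_j}$ for some $\beta_j<\alpha$. The class $\sup^\alpha$ is dual. Moving quantifiers to the front shows, by induction, that both classes are closed under $+$, $\max$, $\min$ and positive rational multiples, and that negation exchanges them. Real constants are both $\inf^1$ and $\sup^1$, so $\eta_m$ is $\inf^1$.

An \emph{$\inf^\alpha$ predicate} is a uniform limit on $A^n$ of interpretations of $\inf^\alpha$ $\Omega$-formulas, and likewise for $\sup^\alpha$. A predicate $P\geq0$ \emph{supports} the $\sup^\alpha$-type of $\bar a$ if $\inf P=0$ and, for every $\sup^\alpha$ predicate $Q$ with $Q(\bar a)=0$, every $\bar b$ and every $\epsilon>0$,
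\[
P(\bar b)<\epsilon\quad\Longrightarrow\quad\inf_{\bar y}\max\bigl(d_\Omega(\bar b,\bar y)\dm\epsilon,\ |Q(\bar y)|\bigr)=0.
\]
Since $Q$ is $1$-Lipschitz for $d_\Omega$, this implies $|Q|\leq P$.

\begin{lemma}\label{count}
Let $\alpha>0$. Every nonnegative $\inf^\alpha$ predicate is the interpretation of a nonnegative $\inf^\alpha$ $\Omega$-formula. Also, if all the $\psi_m$ in Definition~\ref{step} are $\inf^\alpha$, then so is each $\theta_n$.
\end{lemma}

\begin{proof}
Given such a predicate $P$, choose $\inf^\alpha$ formulas $\sigma_m$ with $|\sigma_m^\A-P|\leq2^{-m}$. As $P$ is $1$-Lipschitz for $d_\Omega$, it is the interpretation of the $\Omega$-formula
\[
\inf_m\inf_{\bar y}\bigl[d_\Omega(\bar x,\bar y)+\max(0,\sigma_m(\bar y)+2^{-m})\bigr].
\]
Both this formula and $\theta_n$ have the form $\inf_m\inf_{\bar y}[\delta_m(\bar u,\bar y)+\rho_m(\bar y)]$. Here $\rho_m\geq0$ is $\inf^\alpha$, while $\delta_m\geq0$ is quantifier-free and respects a modulus in $\bar u$ that is independent of $m$. Write $\rho_m=\inf_j\inf_{\bar w}\rho_{m,j}$ as in the definition of $\inf^\alpha$. The nonnegative formulas $\inf_{\bar y,\bar w}[\delta_m+\rho_{m,j}]$ respect that same modulus, so their infimum over $(m,j)$ is a formula of the required form.
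\end{proof}

\begin{theorem}[Robustness]
Let $D$ be a countable dense subset of $\A$ and $0<\alpha<\omega_1$. The following are equivalent, where $\bar a$ ranges over nonempty finite tuples from $D$:
\begin{enumerate}
\item every function $d_\Omega(\cdot,\Orb(\bar a))$ is an $\inf^\alpha$ predicate;
\item the $\sup^\alpha$-type of every $\bar a$ is supported by an $\inf^\alpha$ predicate.
\end{enumerate}
They imply that $\A$ has a $\sup^{\alpha+1}$ Scott sentence $\sup_k\sup_{\bar u}\mu_k(\bar u)$ in which each $\mu_k$ is an $\inf^\alpha$ $\Omega$-formula.
\end{theorem}

\begin{proof}
Assume (1). A predicate vanishing at $\bar a$ vanishes on $\Orb(\bar a)$, so $d_\Omega(\cdot,\Orb(\bar a))$ supports the type of $\bar a$. This is (2).

For the Scott sentence, let $a$ enumerate $D$. By Lemma~\ref{count}, we may take the $\psi_n$ in Theorem~\ref{scott} to be $\inf^\alpha$, say $\psi_n=\inf_j\inf_{\bar w}\rho_{n,j}$. Then
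\[
S=\sup_{n,j}\ \sup_{\bar x,z,\bar w}\ \min\Bigl(1,\ \tfrac12\bigl(\theta_n(\bar x,z)\dm\rho_{n,j}(\bar x,\bar w)\bigr)\Bigr),
\]
and each formula $\mu(\bar u)$ under the suprema is $\inf^\alpha$. Replace it by the $\inf^\alpha$ $\Omega$-formula $\inf_{\bar v}[d_\Omega(\bar u,\bar v)+\mu(\bar v)]$, which has the same zeros in every structure.

Now assume (2), and evaluate all formulas in $\A$. By Lemma~\ref{count}, the supporting predicates are given by nonnegative $\inf^\alpha$ $\Omega$-formulas $\psi_{\bar a}$. For any $\inf^\alpha$ $\Omega$-formula $\phi$, taking $Q=\phi(\bar a)-\phi$ gives
\begin{equation}\label{support}
|\phi(\bar a)-\phi(\bar u)|\leq\psi_{\bar a}(\bar u)\qquad\text{for all }\bar u.
\end{equation}
With $\phi=\psi_{\bar a}$, this yields $\psi_{\bar a}(\bar a)\leq2\inf\psi_{\bar a}=0$.

Extend any given tuple from $D$ to a sequence $a$ listing $D$, and put $\psi_n=\psi_{a|_n}$. By Lemma~\ref{formula} and its proof, $\theta_n(a|_n,v)=0$ for all $v$, and $\theta_n$ respects $\Omega|_n(\bar r)+s\leq2\Omega|_{n+1}(\bar r,s)$. Fix $\bar b\in D^n$ and $c\in D$. Applying \eqref{support} to the tuple $\bar bc$ and the formula $\theta_n/2$, we get, for all $\bar u$ and $v$,
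\[
\theta_n(\bar b,c)\leq\theta_n(\bar u,v)+2\psi_{\bar bc}(\bar u,v)\leq d_\Omega(a|_n,\bar u)+2\psi_{\bar bc}(\bar u,v).
\]
So $\theta_n(\bar b,c)\leq\phi(a|_n)$, where $\phi(\bar x)=\inf_{\bar u,v}[d_\Omega(\bar x,\bar u)+2\psi_{\bar bc}(\bar u,v)]$. This is an $\inf^\alpha$ $\Omega$-formula vanishing at $\bar b$, so \eqref{support} gives $\phi(a|_n)\leq\psi_n(\bar b)$. By density, $\chi_n\leq\psi_n$ on $A^n$ for every $n$. Theorem~\ref{iso} and \eqref{easy} now show that $\psi_n$ defines $\Orb(a|_n)$, which proves (1).
\end{proof}

\end{document}
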